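\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bs}{\boldsymbol{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Exotic bilinear symbols of limited smoothness]
{A short proof of Kato's theorem on exotic bilinear symbols
of limited smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kato proved that bilinear pseudo-differential operators of type
$(\rho,\rho)$, $0\le\rho<1$, and of critical order map
$L^2\times L^2$ to $h^1$ and $L^2\times bmo$ to $L^2$
under a Besov type smoothness condition on the symbol.
We deduce both estimates from one trilinear inequality, which we prove
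with the Plancherel theorem and the inequalities of H\"older and Young.
The argument gives more: $h^1$ can be replaced by $B^0_{1,1}$,
and $bmo$ by $B^0_{\infty,\infty}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $m\in\R$ and $0\le\rho<1$. A smooth function $\sigma$ on $(\R^n)^3$
belongs to the exotic bilinear H\"ormander class $BS^m_{\rho,\rho}$ if
\[
|\partial_x^\alpha\partial_\xi^\beta\partial_\eta^\gamma\sigma(x,\xi,\eta)|
\le C_{\alpha,\beta,\gamma}
(1+|\xi|+|\eta|)^{m+\rho(|\alpha|-|\beta|-|\gamma|)}
\]
for every $\alpha,\beta,\gamma$. Any $\sigma\in L^\infty((\R^n)^3)$,
smooth or not, gives an operator
\[
T_\sigma(f,g)(x)=\frac{1}{(2\pi)^{2n}}\int_{(\R^n)^2}
e^{ix\cdot(\xi+\eta)}\sigma(x,\xi,\eta)\widehat f(\xi)\widehat g(\eta)
\,d\xi d\eta
\]
on $\calS(\R^n)\times\calS(\R^n)$. Boundedness from $X\times Y$ to $Z$
means that $\|T_\sigma(f,g)\|_Z\le C\|f\|_X\|g\|_Y$ for Schwartz
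functions $f$ and $g$.

B\'enyi--Torres \cite{BT} observed that, in contrast with the linear theorem
of Calder\'on--Vaillancourt \cite{CV}, order zero is not enough for
boundedness on Lebesgue spaces. Miyachi--Tomita \cite{MT13,MT20} showed that
the critical order for boundedness from $L^2\times L^2$ to $L^1$, and from
$L^2\times L^\infty$ to $L^2$, is $m=-(1-\rho)n/2$, and that boundedness holds
at this order. For $\rho=0$, Kato--Miyachi--Tomita \cite{KMT1,KMT2} reduced
the required smoothness to $n/2$ in each variable. Kato \cite{Kato} then
treated symbols of limited smoothness for all $0\le\rho<1$, with $h^1$ and
$bmo$ in place of $L^1$ and $L^\infty$.

The later work known to us concerns either $\rho=0$ or much smoother symbols.
Closest to this note is the theorem of Hamada--Shida--Tomita \cite{HST} that
symbols in $BS^{-n/2}_{0,0}$ give operators from $L^2\times L^2$ to the Besov
space $B^0_{1,1}$. Further results for $\rho=0$ are due to
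Shida \cite{Shida1,Shida2}, on Besov spaces, and to Kato \cite{Kato2}, on
multilinear symbols of limited smoothness. For $\rho>0$,
Cao--Du--Yabuta \cite{CDY} obtained sparse bounds at the critical order for
symbols with a sufficiently large number of derivatives.

Our purpose is to give a short proof of the main theorem of \cite{Kato}.
To state it, take Littlewood--Paley partitions $\{\psi_k\}$ on $\R^n$ and
$\{\Psi_j\}$ on $(\R^n)^2$ (see Section \ref{secbesov}), and put
\begin{align*}
\sigma_j^\rho(x,\xi,\eta)
&=\sigma(2^{-j\rho}x,2^{j\rho}\xi,2^{j\rho}\eta)\,
\Psi_j(2^{j\rho}\xi,2^{j\rho}\eta),\\
\Delta_{\bk}&=\psi_{k_0}(D_x)\psi_{k_1}(D_\xi)\psi_{k_2}(D_\eta),
\qquad \bk=(k_0,k_1,k_2)\in\N_0^3.
\end{align*}
Given $\bs=(s_0,s_1,s_2)\in[0,\infty)^3$, Kato's class
$BS^m_{\rho,\rho}(\bs;\R^n)$ is formed by the $\sigma\in L^\infty((\R^n)^3)$
for which
\[
\|\sigma\|:=\sup_{j\in\N_0}\sum_{\bk\in\N_0^3}
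2^{-jm+\bk\cdot\bs}\,\|\Delta_{\bk}[\sigma_j^\rho]\|_{L^2_{ul}((\R^n)^3)}
<\infty.
\]

\begin{theorem}[{Kato \cite[Theorem 1.1]{Kato}}]\label{main}
Assume that $0\le\rho<1$, $m=-(1-\rho)n/2$, $s_0>n/2$, and $s_1,s_2\ge n/2$.
For every $\sigma\in BS^m_{\rho,\rho}(\bs;\R^n)$, the operator $T_\sigma$ is
bounded from $L^2\times L^2$ to $h^1$ and from $L^2\times bmo$ to $L^2$.
\end{theorem}

The proof in \cite{Kato} handles the two estimates separately. It splits the
symbol according to the relative size of $\xi$ and $\eta$, cuts the frequency
space into unit cubes, and uses square function estimates on $L^p$ and on
$BMO$. Fourteen pieces are then estimated one by one. Two observations let
us avoid these steps.

First, for a symbol with compact spectrum, the trilinear form of the operator
can be localized in space without any error term. What remains is an $L^2$
estimate, which follows from the Plancherel theorem.

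Second, the resulting bound improves geometrically as soon as \emph{any one}
of the three functions has frequency far from that of the symbol. This single
gain pays for the sums over the dyadic pieces of all three functions. It is
therefore irrelevant which frequency is the largest, and all that we need
from $bmo$ is that its dyadic pieces are uniformly bounded.

Several ingredients come from earlier work. Reducing to symbols with compact
spectrum, measured in $L^2_{ul}$, is the method of Boulkhemair \cite{Bou}.
Pairing a compactly supported cutoff with a band-limited one is a device of
Sugimoto \cite{Sug}, and windowed Fourier transforms were used for linear
$L^2$ estimates by Hwang \cite{Hwang}. The gain obtained by restricting one of
the three frequencies goes back to Miyachi--Tomita \cite{MT20}; our
Lemma \ref{trilinear} is a counterpart of \cite[Lemma 4.4]{Kato} and
\cite[Lemma 3.3]{HST}. Aiming at $B^0_{1,1}$ instead of $h^1$ is the idea
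of \cite{HST}. No estimate from these papers is assumed below.

Section \ref{secpre} fixes the notation. Section \ref{secmain} states a Besov
space version of Theorem \ref{main} and reduces it to
Proposition \ref{keyprop}. The trilinear inequality is proved in
Section \ref{seclem}. We apply it to the pieces of the symbol in
Section \ref{secdec} and complete the proof in Section \ref{secproof}.
Appendix \ref{appcrit}, which is not needed for Theorem \ref{main}, recovers
the two supplementary results of \cite{Kato} for $s_0=n/2$.

\section{Preliminaries}\label{secpre}

\subsection{Basic notations}

We use $\N_0=\{0,1,2,\dots\}$,
$\calF f(\xi)=\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and
$\check f=\calF^{-1}f$. The \emph{spectrum} of $f$ is the support of
$\widehat f$. The closed ball with center $x$ and radius $R$ is $B(x,R)$;
we write $B_R=B(0,R)$ and $B_\infty=\R^n$. The norm of $L^p$ is
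$\|\cdot\|_p$, and
\[
\|a\|_{L^2_{ul}(\R^d)}=\sup_{\nu\in\Z^d}\|a\|_{L^2(\nu+[-1/2,1/2)^d)}.
\]
In a mixed norm $\|U\|_{L^t_\mu L^p_z}$, the norm in $\mu$ is taken first.
The constants in $\lesssim$ and $\approx$ depend only on $n$, $\rho$, $\bs$,
the exponents, and the fixed cutoff functions.

For $a\in L^\infty((\R^n)^3)$ and $f_0,f_1,f_2\in\calS(\R^n)$, set
\[
\Lambda_a(f_0,f_1,f_2)=\int_{\R^n}f_0(x)\,T_a(f_1,f_2)(x)\,dx.
\]
This is the integral of $a$ against a Schwartz function on $(\R^n)^3$.
Hence $\Lambda_a$ is continuous in $a\in\calS'$, and also in each
$f_i\in\calS$, which justifies all the decompositions below.
Throughout, $p_0,p_1,p_2$ denote exponents such that
\begin{equation}\label{exponents}
2\le p_0,p_1,p_2\le\infty,\qquad 1/p_0+1/p_1+1/p_2=1.
\end{equation}

\subsection{Besov spaces}\label{secbesov}

Let $\psi_0\in\calS(\R^n)$ be supported in $B_2$ and equal to $1$ on $B_1$,
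and let $\psi_\ell=\psi_0(\cdot/2^\ell)-\psi_0(\cdot/2^{\ell-1})$ for
$\ell\ge1$. Then $\sum_\ell\psi_\ell=1$, and $\psi_\ell$ is supported in
$\Gamma_\ell$, where
\[
\Gamma_0=B_2,\qquad
\Gamma_\ell=\{\xi:2^{\ell-1}\le|\xi|\le2^{\ell+1}\}\quad(\ell\ge1).
\]
The partition $\{\Psi_j\}$ is built in the same way on $(\R^n)^2$.
The operators $\Delta_\ell=\psi_\ell(D)$ are uniformly bounded on $L^p$,
$1\le p\le\infty$. The norm of the Besov space $B^0_{p,p}$ is the $\ell^p$
norm of the sequence $\{\|\Delta_\ell f\|_p\}_{\ell\in\N_0}$.
By the Plancherel theorem, $B^0_{2,2}=L^2$.

\subsection{The spaces $h^1$ and $bmo$}

The local Hardy space $h^1$ has the norm
$\|\sup_{0<t<1}|t^{-n}\check\psi_0(\cdot/t)*f|\|_1$, and its dual is $bmo$;
see Goldberg \cite{Gol}. We need only the classical embeddings
\begin{equation}\label{embed}
B^0_{1,1}\hookrightarrow h^1,\qquad bmo\hookrightarrow B^0_{\infty,\infty}
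\end{equation}
(see \cite{Tri}). Both express the fact that
$\sup_\ell\|\check\psi_\ell\|_{h^1}<\infty$, which holds because the
$\check\psi_\ell$, $\ell\ge1$, are $L^1$-normalized dilates of one Schwartz
function with integral zero. Indeed, duality gives
$\|\check\psi_\ell*g\|_\infty\lesssim\|g\|_{bmo}$. Also,
$\Delta_\ell f=\sum_{|\ell'-\ell|\le1}\check\psi_{\ell'}*\Delta_\ell f$ gives
$\|\Delta_\ell f\|_{h^1}\lesssim\|\Delta_\ell f\|_1$, which we sum over $\ell$.

\section{Main theorems}\label{secmain}

\subsection{Key estimates}

In this section $\rho$, $m$, $\bs$, and $\sigma$ are as in
Theorem \ref{main}, and
\[
\varepsilon=\min(s_0-n/2,\,n/2)>0,\qquad \delta=(1-\rho)\varepsilon>0.
\]

\begin{theorem}\label{besov}
If $1\le r\le2\le p,q\le\infty$ and $1/p+1/q=1/r$, then
\[
\|T_\sigma(f,g)\|_{B^0_{r,r}}\lesssim
\|\sigma\|\,\|f\|_{B^0_{p,p}}\|g\|_{B^0_{q,q}},\qquad f,g\in\calS(\R^n).
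\]
\end{theorem}

This is a consequence of the following almost diagonal estimate, whose proof
occupies Sections \ref{seclem}--\ref{secproof}.

\begin{proposition}\label{keyprop}
Let $j,\ell_0,\ell_1,\ell_2\in\N_0$ and $d=\max_{i=0,1,2}|\ell_i-j|$.
If $f_i\in\calS(\R^n)$ has spectrum in $\Gamma_{\ell_i}$ for $i=0,1,2$, then
\[
|\Lambda_{\sigma\Psi_j}(f_0,f_1,f_2)|
\lesssim 2^{-\delta d}\,\|\sigma\|\prod_{i=0}^2\|f_i\|_{p_i}.
\]
\end{proposition}

\subsection{Proofs of Theorems \ref{besov} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{besov}]
Take $(p_0,p_1,p_2)=(r',p,q)$, where $1/r+1/r'=1$, and put
\[
F_j=\sum_{\ell}2^{-\delta|j-\ell|/3}\|\Delta_\ell f\|_p,\qquad
G_j=\sum_{\ell}2^{-\delta|j-\ell|/3}\|\Delta_\ell g\|_q.
\]
For $h\in\calS(\R^n)$ we have
\[
\int h\,\Delta_\ell T_\sigma(f,g)\,dx
=\sum_{j}\sum_{\ell_1,\ell_2}
\Lambda_{\sigma\Psi_j}\big(\psi_\ell(-D)h,\Delta_{\ell_1}f,\Delta_{\ell_2}g\big).
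\]
Apply Proposition \ref{keyprop} to each term, and use that the maximum of
three numbers is at least their average. Taking the supremum over
$\|h\|_{r'}\le1$, we get
\[
\|\Delta_\ell T_\sigma(f,g)\|_r
\lesssim\|\sigma\|\sum_j2^{-\delta|j-\ell|/3}F_jG_j.
\]
The inequalities of Young and H\"older for sequences now give
\[
\|T_\sigma(f,g)\|_{B^0_{r,r}}
\lesssim\|\sigma\|\,\|F_j\|_{\ell^p}\|G_j\|_{\ell^q}
\lesssim\|\sigma\|\,\|f\|_{B^0_{p,p}}\|g\|_{B^0_{q,q}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use Theorem \ref{besov} with $(p,q,r)=(2,2,1)$ and with
$(p,q,r)=(2,\infty,2)$, together with \eqref{embed} and $B^0_{2,2}=L^2$.
\end{proof}

\section{Lemmas}\label{seclem}

\subsection{Windowed Fourier transforms}

Fix a smooth function $w\ge0$ supported in $B_2$ and equal to $1$ on $B_1$.
Fix also $\chi\in\calS(\R^n)$ with spectrum in $B_1$ such that
\[
\chi>0\ \text{ on }B_2,\qquad \int\chi w\,dx=1.
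\]
For instance, let $\widehat\chi$ be a suitably normalized, even, nonnegative
bump function supported in $B_{1/2}$.

For $v\in\calS(\R^n)$ write $v_{z,R}(y)=v((y-z)/R)$. As a function of $z$,
the quantity $\|v_{z,R}f\|_2^2$ is the convolution of $|v(-\cdot/R)|^2$ with
$|f|^2$. Young's inequality in $L^{p/2}$ therefore gives
\begin{equation}\label{window}
\big\|\,\|v_{z,R}f\|_2\big\|_{L^p_z}\le R^{n/2}\|v\|_2\|f\|_p,
\qquad 2\le p\le\infty.
\end{equation}

\begin{lemma}\label{local}
Let $2\le p\le\infty$, $R,K\ge1$, and $f\in\calS(\R^n)$. Put
\[
U(z,\mu)=\big\|\calF[w_{z,R}f]\big\|_{L^2(B(\mu,K))},\qquad z,\mu\in\R^n.
\]
\begin{enumerate}
\item We have $\|U\|_{L^2_\mu L^p_z}\lesssim(KR)^{n/2}\|f\|_p$.
\item If $f$ has spectrum in $B_M$, then
$\|U\|_{L^1_\mu L^p_z}\lesssim(M+K)^{n/2}(KR)^{n/2}\|f\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the theorems of Fubini and Plancherel,
$\|U(z,\cdot)\|_2\approx K^{n/2}\|w_{z,R}f\|_2$.
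So (1) follows from \eqref{window}.

For (2), define $V$ in the same way as $U$, with $\chi$ in place of $w$.
The function $\theta=w/\chi$ is smooth and compactly supported, and
\[
\calF[w_{z,R}f]=(2\pi)^{-n}\,\widehat{\theta_{z,R}}*\calF[\chi_{z,R}f],
\qquad \|\widehat{\theta_{z,R}}\|_1=\|\widehat\theta\|_1.
\]
By Minkowski's inequality,
$U(z,\cdot)\le|\widehat{\theta_{z,R}}|*V(z,\cdot)$.
Since $\chi_{z,R}f$ has spectrum in $B_{M+1}$, the function $V(z,\cdot)$
vanishes outside $B_{M+1+K}$. Thus
\begin{align*}
\|U(z,\cdot)\|_1\lesssim\|V(z,\cdot)\|_1
&\lesssim(M+K)^{n/2}\|V(z,\cdot)\|_2\\
&\approx(M+K)^{n/2}K^{n/2}\|\chi_{z,R}f\|_2,
\end{align*}
and \eqref{window} applies again.
\end{proof}

\subsection{The trilinear inequality}

\begin{lemma}\label{trilinear}
Let $a$ be a bounded continuous function on $(\R^n)^3$ with spectrum in
$B_{R_0}\times B_{R_1}\times B_{R_2}$, where $R_i\ge1$.
Let $f_i\in\calS(\R^n)$ have spectrum in $B_{M_i}$, where $M_i\ge1$ and
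$M_0=\infty$ is allowed. Then
\[
|\Lambda_a(f_0,f_1,f_2)|\lesssim
\min(M_0+R_0,M_1,M_2)^{n/2}(R_0R_1R_2)^{n/2}
\|a\|_{L^2_{ul}}\prod_{i=0}^2\|f_i\|_{p_i}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: localization in space.}
For $z\in\R^n$ put
\[
a^z(x,\xi,\eta)=\chi(x-z)a(x,\xi,\eta),\qquad
u_0^z=w_{z,1}f_0,\qquad u_i^z=w_{z,4R_i}f_i\quad(i=1,2).
\]
The number $T_a(f_1,f_2)(x)$ is the value of the distribution
$\calF^{-1}[a(x,\cdot,\cdot)]$ on the test function
$(y_1,y_2)\mapsto f_1(x-y_1)f_2(x-y_2)$, and this distribution is supported
in $B_{R_1}\times B_{R_2}$. If $x$ lies in the support of $u_0^z$, then
$|x-z|\le2$, so $u_i^z=f_i$ on a neighborhood of $B(x,R_i)$ for $i=1,2$.
For such $x$ we therefore have $T_a(f_1,f_2)(x)=T_a(u_1^z,u_2^z)(x)$.
Inserting $1=\int\chi(x-z)w(x-z)\,dz$ into the definition of $\Lambda_a$,
we obtain
\begin{equation}\label{identity}
\Lambda_a(f_0,f_1,f_2)=\int_{\R^n}\Lambda_{a^z}(u_0^z,u_1^z,u_2^z)\,dz.
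\end{equation}

\emph{Step 2: the $L^2$ estimate.}
The function $a^z(\cdot,\xi,\eta)$ belongs to $L^2$ and has spectrum in
$B_{R_0+1}$. By the Plancherel theorem and the Cauchy--Schwarz inequality,
\[
\Big|\int a^z(x,\xi,\eta)e^{ix\cdot(\xi+\eta)}u_0^z(x)\,dx\Big|
\lesssim\|a^z(\cdot,\xi,\eta)\|_2\,
\big\|\widehat{u_0^z}\big\|_{L^2(B(-\xi-\eta,R_0+1))}.
\]
Define
\[
U_0(z,\mu)=\big\|\widehat{u_0^z}\big\|_{L^2(B(\mu,4R_0))},\qquad
U_i(z,\mu)=\big\|\widehat{u_i^z}\big\|_{L^2(B(\mu,1))}\quad(i=1,2).
\]
For $(\xi,\eta)$ in $P_{\mu,\nu}=B(\mu,1)\times B(\nu,1)$, the ball
$B(-\xi-\eta,R_0+1)$ is contained in $B(-\mu-\nu,4R_0)$. Moreover,
$\|a^z\|_{L^2(\R^n\times P_{\mu,\nu})}\lesssim\|a\|_{L^2_{ul}}$ because
$\chi$ decays rapidly. The Cauchy--Schwarz inequality on $P_{\mu,\nu}$ gives
\begin{multline*}
\int_{P_{\mu,\nu}}\big|\widehat{u_1^z}(\xi)\widehat{u_2^z}(\eta)\big|\,
\Big|\int a^z(x,\xi,\eta)e^{ix\cdot(\xi+\eta)}u_0^z(x)\,dx\Big|\,d\xi d\eta\\
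\lesssim\|a\|_{L^2_{ul}}\,U_0(z,-\mu-\nu)\,U_1(z,\mu)\,U_2(z,\nu).
\end{multline*}
Integration over $(\mu,\nu)\in(\R^n)^2$ turns the left side into a constant
times the same integral over all $(\xi,\eta)$, which dominates
$|\Lambda_{a^z}(u_0^z,u_1^z,u_2^z)|$. By \eqref{identity},
\[
|\Lambda_a(f_0,f_1,f_2)|\lesssim\|a\|_{L^2_{ul}}
\iiint U_0(z,-\mu-\nu)\,U_1(z,\mu)\,U_2(z,\nu)\,d\mu\,d\nu\,dz.
\]

\emph{Step 3: conclusion.}
Young's inequality in $(\mu,\nu)$, followed by H\"older's inequality in $z$,
shows that
\begin{equation}\label{young}
|\Lambda_a(f_0,f_1,f_2)|\lesssim\|a\|_{L^2_{ul}}
\prod_{i=0}^2\|U_i\|_{L^{t_i}_\mu L^{p_i}_z}
\end{equation}
whenever $1\le t_i\le\infty$ and $1/t_0+1/t_1+1/t_2=2$.
Apply Lemma \ref{local} with $(R,K)=(1,4R_0)$ for $i=0$, and with
$(R,K)=(4R_i,1)$ for $i=1,2$. For $t_i=2$, the $i$-th factor is
$\lesssim R_i^{n/2}\|f_i\|_{p_i}$. For $t_i=1$, this bound is multiplied by
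$(M_0+R_0)^{n/2}$ if $i=0$ and by $M_i^{n/2}$ if $i=1,2$.
Take $t_i=1$ for an index with the smallest extra factor, and $t_i=2$ for
the other two.
\end{proof}

\section{Decomposition of symbols}\label{secdec}

This section uses only $s_0,s_1,s_2\ge n/2$. Fix $j\in\N_0$ and write
\[
\lambda=2^{j\rho},\qquad N=2^{j(1-\rho)},\qquad\widetilde f=f(\cdot/\lambda).
\]
Note that $\lambda N=2^j$ and $N^{n/2}=2^{-jm}$. For $\bk\in\N_0^3$ put
$R_i=2^{k_i+1}$ and
\begin{align*}
c_{j,\bk}&=2^{-jm+(k_0+k_1+k_2)n/2}\|\Delta_{\bk}[\sigma_j^\rho]\|_{L^2_{ul}},\\
\Lambda_{j,\bk}(f_0,f_1,f_2)&=\lambda^{-n}
\Lambda_{\Delta_{\bk}[\sigma_j^\rho]}
(\widetilde f_0,\widetilde f_1,\widetilde f_2).
\end{align*}
A change of variables gives
$T_{\sigma_j^\rho}(\widetilde f_1,\widetilde f_2)(x)
=T_{\sigma\Psi_j}(f_1,f_2)(x/\lambda)$, and hence
\begin{equation}\label{decomp}
\Lambda_{\sigma\Psi_j}=\sum_{\bk\in\N_0^3}\Lambda_{j,\bk}.
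\end{equation}
The symbol $\Delta_{\bk}[\sigma_j^\rho]$ is bounded and continuous, with
spectrum in $B_{R_0}\times B_{R_1}\times B_{R_2}$. By \eqref{exponents},
$\prod_i\|\widetilde f_i\|_{p_i}=\lambda^n\prod_i\|f_i\|_{p_i}$.
So, if $f_i$ has spectrum in $B_{\lambda M_i}$ with $M_i\ge1$,
Lemma \ref{trilinear} yields
\begin{equation}\label{piece}
\begin{gathered}
|\Lambda_{j,\bk}(f_0,f_1,f_2)|\lesssim
c_{j,\bk}\,E^{n/2}\prod_{i=0}^2\|f_i\|_{p_i},\\
\text{where}\quad E=\min(M_0+R_0,M_1,M_2)/N.
\end{gathered}
\end{equation}

We also record three facts about functions $f_i$ with spectrum in
$\Gamma_{\ell_i}$.

\smallskip
(a) \emph{$\Lambda_{\sigma\Psi_j}(f_0,f_1,f_2)=0$ unless
$\ell_1,\ell_2\le j+2$.}
Indeed, $|\xi|,|\eta|\le2^{j+1}$ on the support of $\Psi_j$.

\smallskip
(b) \emph{If $\ell_i\le j+5$, we may take $M_i=2^{(1-\rho)\ell_i+6}$
in \eqref{piece}, and then}
\[
M_i/N\approx2^{-(1-\rho)|\ell_i-j|}.
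\]
Indeed, $\ell_i+1-j\rho\le(1-\rho)\ell_i+6$ and
$M_i/N=2^{(1-\rho)(\ell_i-j)+6}$.

\smallskip
(c) \emph{If $\ell_1,\ell_2\le j+2$ and $\ell_0\ge j+6$, then
$\Lambda_{j,\bk}(f_0,f_1,f_2)=0$ unless $\lambda R_0\ge2^{\ell_0-2}$.}
Indeed, $T_{\Delta_{\bk}[\sigma_j^\rho]}(\widetilde f_1,\widetilde f_2)$ has
spectrum in the ball $|\zeta|\le R_0+2^{j+4}/\lambda$, while
$\widetilde f_0$ has spectrum in $|\zeta|\ge2^{\ell_0-1}/\lambda$, and
$2^{j+4}\le2^{\ell_0-2}$.

\section{Proof of Proposition \ref{keyprop}}\label{secproof}

By (a) we may assume that $\ell_1,\ell_2\le j+2$. Choose $M_1$ and $M_2$ as
in (b), so that $E\le M_1/N\lesssim1$. We claim that, with a suitable $M_0$,
every nonzero term of \eqref{decomp} satisfies
\begin{equation}\label{claim}
E\lesssim R_0\,2^{-(1-\rho)d}.
\end{equation}

If $\ell_0\le j+5$, choose $M_0$ as in (b) too. Since
$M_0+R_0\le2R_0M_0$,
\[
E\le2R_0\min_{i=0,1,2}M_i/N\approx R_0\,2^{-(1-\rho)d}.
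\]

If $\ell_0\ge j+6$, take $M_0=\infty$. Now $j,\ell_1,\ell_2\in[0,\ell_0]$,
so $d\le\ell_0$, and (c) gives
\[
4R_0\ge2^{\ell_0-j\rho}\ge2^{(1-\rho)\ell_0}\ge2^{(1-\rho)d}.
\]
As $E\lesssim1$, we again have \eqref{claim}.

Because $E\lesssim1$ and $\varepsilon\le n/2$, it follows from \eqref{claim}
that $E^{n/2}\lesssim E^{\varepsilon}\lesssim2^{\varepsilon k_0}2^{-\delta d}$.
Therefore \eqref{decomp} and \eqref{piece} imply
\[
|\Lambda_{\sigma\Psi_j}(f_0,f_1,f_2)|\lesssim
2^{-\delta d}\Big(\sum_{\bk}2^{\varepsilon k_0}c_{j,\bk}\Big)
\prod_{i=0}^2\|f_i\|_{p_i}.
\]
The sum in parentheses is at most $\|\sigma\|$, since
$s_0\ge n/2+\varepsilon$ and $s_1,s_2\ge n/2$. This proves
Proposition \ref{keyprop}, and with it Theorems \ref{besov} and \ref{main}.
\qed

\appendix

\section{The critical case $s_0=n/2$}\label{appcrit}

Besides Theorem \ref{main}, Kato proved two estimates with $s_0=n/2$
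\cite[Theorems B.1 and 3.3]{Kato}. They also follow from
Section \ref{secdec}, the second with $B^0_{\infty,\infty}$ in place of $bmo$.

\begin{theorem}
Let $0\le\rho<1$, $m=-(1-\rho)n/2$, and $\sigma\in L^\infty((\R^n)^3)$, and
let $c_{j,\bk}$ be as in Section \ref{secdec}.
\begin{enumerate}
\item If $\sup_j\sum_{\bk}c_{j,\bk}<\infty$, then $T_\sigma$ is bounded from
$L^2\times L^2$ to $L^1$.
\item If $\sum_{k_0}\sup_j\sum_{k_1,k_2}c_{j,\bk}<\infty$, then $T_\sigma$ is
bounded from $L^2\times B^0_{\infty,\infty}$ to $L^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We estimate $\Lambda_\sigma(h,f,g)$. By (a) and \eqref{decomp}, its absolute
value is at most $\sum_{j,\bk}I_{j,\bk}$, where
\[
I_{j,\bk}=\sum_{\ell_1,\ell_2\le j+2}
|\Lambda_{j,\bk}(h,\Delta_{\ell_1}f,\Delta_{\ell_2}g)|.
\]
Choose $M_1,M_2$ as in (b), put $\gamma=(1-\rho)n/6$, and let
$F_j=\sum_\ell2^{-\gamma|j-\ell|}\|\Delta_\ell f\|_{p_1}$. Define $G_j$ and
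$H_j$ likewise from $g,p_2$ and from $h,p_0$. Note that
$(M_i/N)^{n/6}\approx2^{-\gamma|j-\ell_i|}$.

(1) Take $(p_0,p_1,p_2)=(\infty,2,2)$ and $M_0=\infty$. Then
$E^{n/2}\lesssim(M_1M_2/N^2)^{n/6}$, so
$I_{j,\bk}\lesssim c_{j,\bk}\|h\|_\infty F_jG_j$ by \eqref{piece}.
Sum over $\bk$, and then use $\sum_jF_jG_j\lesssim\|f\|_2\|g\|_2$.

(2) Take $(p_0,p_1,p_2)=(2,2,\infty)$ and normalize
$\|h\|_2=\|f\|_2=\|g\|_{B^0_{\infty,\infty}}=1$. Then $F_j,G_j\lesssim1$ and
$\sum_jF_jH_j\lesssim1$. It suffices to show that
\begin{equation}\label{endpoint}
I_{j,\bk}\lesssim c_{j,\bk}\big\{\min(N/R_0,R_0/N)^{n/6}+F_jH_j\big\}.
\end{equation}
Indeed, the expression in braces does not depend on $k_1,k_2$, and its sum
over $j$ is bounded uniformly in $k_0$.

Suppose first that $N\le R_0$. In the proof of Lemma \ref{trilinear} we have
$\|U_0\|_{L^\infty_\mu L^{p_0}_z}\lesssim\|f_0\|_{p_0}$, by the Plancherel
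theorem and \eqref{window}. Using $(t_0,t_1,t_2)=(\infty,1,1)$ in
\eqref{young}, we see that \eqref{piece} remains true with $E$ replaced by
\[
\frac{M_1M_2}{R_0N}=\frac{N}{R_0}\cdot\frac{M_1}{N}\cdot\frac{M_2}{N}.
\]
Hence $I_{j,\bk}\lesssim c_{j,\bk}(N/R_0)^{n/2}F_jG_j$, which gives
\eqref{endpoint}.

Suppose next that $N>R_0$. Let $L$ be the integer with
$2^L\le\lambda R_0<2^{L+1}$, and write
$h=\psi_0(D/2^L)h+\sum_{\ell_0>L}\Delta_{\ell_0}h$.
For the first term take $M_0=2R_0$. Then
$E^{n/2}\lesssim(R_0M_1M_2/N^3)^{n/6}$, so this term contributes
$\lesssim c_{j,\bk}(R_0/N)^{n/6}F_jG_j$ to $I_{j,\bk}$.
The terms with $\ell_0\ge j+6$ contribute nothing, by (c).
For $L<\ell_0\le j+5$, choose $M_0$ as in (b). Then
$M_0\ge2^{\ell_0+1}/\lambda\ge R_0$, so
$E^{n/2}\lesssim(M_0M_1M_2/N^3)^{n/6}$, and these terms together contribute
$\lesssim c_{j,\bk}F_jG_jH_j$. This proves \eqref{endpoint}.
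\end{proof}

\end{document}
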